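\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\title{Random regular graphs and polyhedral embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random regular graphs, polyhedral embeddings, face-width, systole, ribbon graphs, expanders}
\subjclass[2020]{Primary: 05C10. Secondary: 05C80, 05C48, 57M15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}

\newcommand{\sys}{\mathrm{sys}}
\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\begin{abstract}
We study which graphs are the $1$-skeleton of a polyhedral map on some closed surface. Exhaustive computations by Brinkmann, Tucker and Van Cleemput suggest that very few cubic graphs are, and that their proportion decreases with the number of vertices.

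We prove that this proportion in fact tends to $1$. More generally, for all fixed $d\geq 3$ and $k$, a random $d$-regular graph asymptotically almost surely has a polyhedral embedding of face-width at least $k$ in an orientable surface. The same holds for every large expander of bounded degree, minimum degree at least $3$ and logarithmic girth. A random cubic graph on $n$ vertices has $2^{n-o(n)}$ such embeddings, in an unbounded number of genera.

The main tool is a small subgraph that can reconnect a large number of partial faces in any prescribed way without creating short non-contractible curves. We find this subgraph using non-backtracking random walks and embed the rest of the graph using the local lemma.
\end{abstract}

\maketitle

\section{Introduction}

Which graphs are the graph of a polyhedron? For convex polyhedra the answer is Steinitz's theorem: they are the $3$-connected planar graphs. The question also makes sense on other surfaces. An embedding of a graph in a closed surface is called \emph{polyhedral} if every face is a disk bounded by a cycle and any two faces that meet do so in a single vertex or a single edge. A cubic graph has such an embedding exactly when it is the dual graph of a simplicial triangulation of a closed surface.

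This is a condition on a systole. The \emph{face-width} of an embedding is the least number of times that a non-contractible closed curve meets the graph. An embedding is polyhedral if and only if the graph is $3$-connected and the face-width is at least $3$ (see \cite[Section 5.5]{MT}).

Although the surface may be chosen freely, polyhedral embeddings are hard to come by. In \cite{Moh}, Mohar proved that deciding whether a graph has one is NP-complete. In \cite{BTV}, Brinkmann, Tucker and Van Cleemput constructed special cubic graphs with polyhedral embeddings in arbitrarily many genera, and computed the polyhedral embeddings of cubic graphs on up to $28$ vertices. As they point out, the outcome suggests that the great majority of cubic graphs have no polyhedral embedding in any genus, and that this majority grows with the number of vertices. What happens for a typical large cubic graph has, as far as we know, remained open.

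Weaker kinds of embeddings of typical graphs are better understood. Robinson and Wormald \cite{RW} proved that almost all cubic graphs are Hamiltonian. They are therefore $3$-edge-colourable, and filling in the two-coloured cycles gives an embedding of face-width at least $2$. The minimum genus of a random regular graph was estimated by Blakeslee in \cite{Bla}. One can also choose the embedding at random. For a random cubic graph on $n$ vertices, Brooks and Makover \cite{BM} showed that the expected number of faces is then $O(\log n)$. A polyhedral embedding needs at least $\sqrt{3n}$ faces, because no two of them share more than one edge. So a random embedding is very far from being polyhedral.

In this article we show that the trend seen in small graphs eventually reverses. Graphs are simple, and a random $d$-regular graph is chosen uniformly among those on $n$ labelled vertices, with $dn$ even. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

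\begin{thmA}
Let $d\geq 3$ and $k\geq 3$. A random $d$-regular graph a.a.s.\ has a polyhedral embedding of face-width at least $k$ in a closed orientable surface.
\end{thmA}

In particular, almost every cubic graph is dual to a simplicial triangulation of a closed orientable surface.

The proof uses only two properties of random regular graphs. Given $h,c>0$, we call a graph on $n$ vertices \emph{$(h,c)$-good} if:
\begin{itemize}[leftmargin=0.3in]
\item at least $h\abs{U}$ edges leave every set $U$ of at most $n/2$ vertices, and
\item every connected subgraph with at most $c\log_2 n$ edges contains at most one cycle.
\end{itemize}

\begin{thmB}
Let $\Delta,k\geq 3$ and $h,c>0$. Every sufficiently large $(h,c)$-good graph whose degrees lie between $3$ and $\Delta$ has a polyhedral embedding of face-width at least $k$ in a closed orientable surface.
\end{thmB}

This applies for instance to the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} of any fixed degree, bipartite or not.

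The proof also produces many embeddings. The cellular embeddings of a connected cubic graph in oriented surfaces correspond to its $2^n$ rotation systems, and an embedding with $F$ faces has genus $1+n/4-F/2$.

\begin{thmC}
For every $k\geq 3$ there is a $\delta_0>0$ such that for every $\delta\in(0,\delta_0)$ there is a $C>0$ with the following property. A random cubic graph on $n$ vertices a.a.s.\ has at least
$$
2^{\,n-n^{1-\delta}(\log n)^C}
$$
rotation systems that define a polyhedral embedding of face-width at least $k$ with between $n^{1-\delta}$ and $n^{1-\delta}(\log n)^C$ faces. In particular, the number of genera in which it has a polyhedral embedding tends to infinity in probability.
\end{thmC}

Let us describe the argument for a cubic graph. As in \cite{BM} and \cite{Pet}, we record a curve by its word of left and right turns and reduce questions about the systole to questions about cycles of the graph. Faces are the walks that always turn left, and a curve that visits few faces has a word with few changes of letter. It is not hard to avoid \emph{short} cycles with such words. The difficulty is to make all the faces short at the same time.

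For this we set aside a small subgraph, the \emph{absorber}. When the other vertices are given random rotations, the absorber cuts the faces into short strands. It contains a permutation network that we can afterwards set so as to close up every strand on itself. This step must not create short non-contractible curves, whichever permutation is needed. We therefore build the switches of the network from a hyperbolic triangle group, so that the faces that pass through a switch stay far apart, and we surround the network with several layers of small faces.

Absorption goes back to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Sorting networks were used for a similar purpose in \cite{KLOP} and \cite{HMMP}, and absorbers that respect a girth condition appear in \cite{KSSS}. Finding disjoint paths in expanders by means of random walks is an idea of Broder, Frieze and Upfal \cite{BFU}, and the use of residual finiteness to obtain maps of large face-width can be found in \cite{NS}.

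Two comments are in order:
\begin{itemize}[leftmargin=0.3in]
\item[-] Our proof needs $n$ to be extremely large, so there is no conflict with the data in \cite{BTV}.
\item[-] The number $k$ is fixed throughout. Theorem A says that the largest face-width of an embedding of a random regular graph tends to infinity in probability. We do not determine how fast.
\end{itemize}

The text is arranged as follows:
\begin{itemize}[leftmargin=0.3in]
\item[-] Section \ref{sec_graphs} sets up ribbon graphs and reduces the problem to cubic graphs.
\item[-] Section \ref{sec_absorber} constructs the absorber as an abstract ribbon graph.
\item[-] Section \ref{sec_paths} finds an absorber in every large good cubic graph.
\item[-] Section \ref{sec_free} chooses the rotations at the other vertices.
\item[-] Section \ref{sec_width} bounds the face-width and proves Theorems A, B and C.
\end{itemize}

\section{Graphs and surfaces}\label{sec_graphs}

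\subsection{Ribbon graphs}

A \emph{ribbon graph} will be a graph with three half-edges at every vertex, together with a cyclic order of these half-edges, called the \emph{rotation} at that vertex. We allow unpaired half-edges, which we call \emph{legs}. A subgraph of a cubic graph becomes a ribbon graph once we choose rotations at its vertices; its legs are the half-edges at these vertices that do not belong to its edges.

A non-backtracking walk \emph{turns left} at a vertex if it leaves along the successor of the half-edge by which it arrived. Otherwise it \emph{turns right}. In this way the walk carries a word in the letters $L$ and $R$. Reversing the walk interchanges left and right. A \emph{face} is a maximal left-turning walk. It is either \emph{closed}, or \emph{open}, in which case it runs from a leg to a leg. Every leg is the beginning of one open face and the end of one. Paths and cycles have no repeated vertices.

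Given a ribbon graph $A$, take an oriented triangle for every vertex, with its sides labelled by the half-edges in their cyclic order. Glue the sides that correspond to an edge, compatibly with the orientations. This gives an oriented surface $Y(A)$ in which $A$ is embedded as the dual graph. Its boundary sides correspond to the legs of $A$, and \emph{its vertices correspond to the faces of $A$}. If $A$ has no legs, then $Y(A)$ is the closed surface defined by the rotation system. If $A$ is a ribbon subgraph of $G$, there is a natural map $Y(A)\to Y(G)$.

\subsection{Curves and runs}

In a complex $Y$ made of triangles we measure distances by counting sides. We write $\sys(Y)$ for the least length of a non-contractible loop of sides, which is $\infty$ if there is none.

Let $G$ be a ribbon graph without legs. Any two corners of a triangle are joined by a side. So a closed curve that meets $G$ in $j$ points is homotopic to a loop of at most $j$ sides of $Y(G)$. Hence the face-width of the embedding is at least $\sys(Y(G))$.

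\begin{dff}
A \emph{run} is a non-backtracking walk that turns in the same direction at all its interior vertices. In other words, it is a piece of a face, traversed forwards or backwards.
\end{dff}

\begin{lem}\label{lem_runs}
A closed walk in a ribbon graph $A$ that is a concatenation of $j$ runs is homotopic in $Y(A)$ to a loop of at most $j$ sides. If it is a cycle, then its cyclic word has at most $2j$ changes of letter.
\end{lem}

\begin{proof}
A run passes through consecutive triangles around one vertex of $Y(A)$, so we can pull it onto that vertex while fixing its ends. Where two runs meet, the resulting curve goes from a corner of a triangle to its centre and on to a corner of the same triangle. This is homotopic to a side or to a point. The word consists of at most $j$ constant blocks and $j$ further letters, which gives the second statement.
\end{proof}

\subsection{Good graphs}

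We need the following two facts about random regular graphs.

\begin{thm}[{\cite{Bol}, \cite[Lemma 2.1]{LS}}]\label{thm_random}
For every $d\geq 3$ there is an $h>0$ such that a random $d$-regular graph on $n$ vertices a.a.s.\ has the following properties. At least $h\abs{U}$ edges leave every set $U$ of at most $n/2$ vertices, and every ball of radius $\lfloor\frac15\log_{d-1}n\rfloor$ contains at most one cycle.
\end{thm}

So a random $d$-regular graph is a.a.s.\ $(h,c)$-good, where $h$ and $c$ depend only on $d$.

\begin{lem}\label{lem_connected}
A sufficiently large $(h,c)$-good graph with degrees between $3$ and $\Delta$ is $3$-connected.
\end{lem}

\begin{proof}
The graph is connected by expansion. Suppose that removing at most two vertices disconnects it, and let $U$ be a smallest component of what remains. Let $b$ be the number of edges leaving $U$ and $j\in\{1,2\}$ the number of their ends outside $U$. Then $\abs{U}\leq 2\Delta/h$, and $\abs{U}\geq 2$ because the degrees are at least $3$. The edges that meet $U$ form a connected subgraph of bounded size with $\abs{U}+j$ vertices and at least $(3\abs{U}+b)/2$ edges. We have $b\geq j$, and $b\geq 4$ if $\abs{U}=2$. In all cases there are more edges than vertices. So this subgraph contains two cycles, which is impossible for large $n$.
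\end{proof}

\begin{lem}\label{lem_cubic}
Let $G$ be a sufficiently large $(h,c)$-good graph with degrees between $3$ and $\Delta$. Replace every vertex of degree $d$ by a path on $d-2$ vertices and distribute its edges so as to obtain a cubic graph $G'$. Then $G'$ is $(h',c/2)$-good, where $h'>0$ depends only on $h$ and $\Delta$. If $G'$ has an embedding of face-width at least $\Delta k$, then $G$ has an embedding of face-width at least $k$ in the same surface.
\end{lem}

\begin{proof}
Let $U'$ contain at most half of the vertices of $G'$, and let $b$ edges leave it. At most $b$ of the paths meet both $U'$ and its complement. Let $U$ be the set of vertices of $G$ whose path lies in $U'$. Both $U$ and its complement have at least $\abs{U'}/\Delta-b$ elements, and at most $(1+\Delta)b$ edges join them. Hence $h(\abs{U'}/\Delta-b)\leq(1+\Delta)b$, which gives $h'$.

The image in $G$ of a connected subgraph of $G'$ has no more edges than that subgraph, and its first Betti number is at least as large. Since $G'$ has at most $\Delta n\leq n^2$ vertices, it is $(h',c/2)$-good.

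Finally, contract the paths in an embedding of $G'$. A curve that meets $G$ in $j$ points can be pushed off the vertices so that it crosses at most $\Delta j$ edges. It then gives a curve in the same homotopy class that meets $G'$ in at most $\Delta j$ points.
\end{proof}

\section{The absorber}\label{sec_absorber}

From now on we fix $k\geq 3$. The goal of this section is to build a ribbon graph in which $M$ open faces can be permuted at will, while the permutation remains invisible to curves of length at most $k$.

\subsection{Ports and wires}

We use two operations on ribbon graphs.
\begin{itemize}[leftmargin=0.3in]
\item To put a \emph{port} on a leg, we extend the leg to an edge that ends at a new vertex. The two new legs are called the \emph{entrance} and the \emph{exit} of the port, and the cyclic order is (entrance, new edge, exit). So the face that used to begin at the leg now begins at the entrance, and the face that used to end at the leg now ends at the exit.
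\item A \emph{wire} is a directed path from an exit to an entrance with at least two interior vertices, all of them new. Every interior vertex has one leg, and its rotation is such that the wire turns left.
\end{itemize}
A face that comes in through a leg of a wire goes backwards along the wire for one edge. It then either leaves through the next leg, or arrives at a port through its exit. In the second case it leaves the port through the entrance, and it ends there or at the next vertex. Consequently:
\begin{equation}\label{eq_short}
\begin{minipage}{0.86\textwidth}
If we put a port on every leg and then join some of these ports by wires, then every face that contains no old vertex is open and has at most three vertices.
\end{minipage}
\end{equation}

On the dual surface, a port is a triangle glued along one side. A wire is a \emph{fan}, by which we mean a disk made of at least two consecutive triangles around a common corner. It is glued along its two extreme sides at that corner.

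\begin{lem}\label{lem_thicken}
Let $X$ be a complex made of triangles. Let $X'$ be obtained by gluing on a new triangle along one side, or by gluing on a fan along two sides that issue from a common vertex of $X$. Then $\sys(X')=\sys(X)$, and distances between vertices of $X$ are the same in $X$ and $X'$.
\end{lem}

\begin{proof}
In both cases we attach a disk along an arc of its boundary, so the inclusion $X\subset X'$ is a homotopy equivalence. Define a retraction $X'\to X$ as follows. In the first case, send the new corner to an end of the old side. In the second case, send all new corners to the common corner. This retraction is a homotopy equivalence that maps every side to a side or a vertex. Both statements follow.
\end{proof}

\subsection{A switch}

Put $q=2k+2$. Given permutations $\alpha$ and $\tau$ of a set $Q$, let $I(\alpha,\tau)$ be the bipartite multigraph whose vertices are the cycles of $\alpha$ and the cycles of $\tau$, and in which every $x\in Q$ is an edge between the two cycles that contain it.

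\begin{lem}\label{lem_group}
There are permutations $\alpha,\tau$ of a finite set $Q$ such that all cycles of $\tau$ have length $3$, all cycles of $\alpha$ and of $\beta=\alpha\tau$ have length $q$, and both $I(\alpha,\tau)$ and $I(\beta,\tau)$ have girth at least $2q$.
\end{lem}

\begin{proof}
Consider the triangle group $\Gamma=\langle a,t\mid a^q=t^3=(at)^q=1\rangle$. It acts on the tiling of the hyperbolic plane by triangles with angles $\pi/q,\pi/3,\pi/q$, and $a,t,at$ are rotations about the corners of one tile. First take $Q=\Gamma$ and let $\alpha,\tau$ be left multiplication by $a,t$. Then $I(\alpha,\tau)$ is isomorphic to the graph formed by the translates of the side that joins the fixed points of $a$ and $t$. This graph cuts the plane into convex $2q$-gons with angles $2\pi/q$ and $2\pi/3$, any two of which share at most one side.

A cycle in this graph encloses some number $j\geq 1$ of these polygons. Their adjacency graph is simple and planar, so it has at most $3(j-1)$ edges. The length of the cycle is therefore at least $2qj-6(j-1)\geq 2q$. The same argument applies to $I(\beta,\tau)$.

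The required cycle lengths and girth bounds amount to saying that finitely many words in $a$ and $t$ are non-trivial. Finitely generated linear groups are residually finite \cite{Mal}, so these words remain non-trivial in some finite quotient of $\Gamma$. We take this quotient for $Q$.
\end{proof}

We turn this into a ribbon graph. Take a vertex with three legs for every cycle of $\tau$; these vertices are the \emph{centres}. Put a port on every leg and label the three ports at a centre by the elements of its cycle. For every $x\in Q$, run a wire from the exit of $x$ to the entrance of $\alpha\tau^{-1}(x)$. Now choose $x_0\in Q$, put $x_1=\beta^{q/2}(x_0)$, and omit the two wires that end at $x_0$ and $x_1$. For $i=0,1$, we call the entrance of $x_i$ \emph{input} $i$, and the exit at which the omitted wire to $x_i$ would have started \emph{output} $i$. The result is a \emph{switch}.

A switch has two \emph{states}. In the first, the rotations at all centres are given by $\tau$. In the second they are all given by $\tau^{-1}$. A face that arrives at the entrance of $x$ passes through a centre and next arrives at the entrance of $\alpha(x)$ in the first state, and of $\alpha\tau^{-2}(x)=\beta(x)$ in the second, unless it ends at an output. We call the two faces that start at the inputs the \emph{through faces}. The \emph{incidence graph} has as its vertices the centres and the faces that pass through a centre, with one edge for every such passage.

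\begin{lem}\label{lem_switch}
In the first state the through faces join input $i$ to output $i$. In the second state they join input $i$ to output $1-i$. In both states, the incidence graph has girth at least $2q$ and the through faces are at distance at least $q$ in it.
\end{lem}

\begin{proof}
The edges $x_0,\tau(x_0),\beta(x_0),\tau\beta(x_0),\ldots$ form a closed non-backtracking walk of length $2q$ in $I(\alpha,\tau)$. By the girth bound this is a shortest cycle. The cycles of $\alpha$ through $x_0$ and $x_1$ are opposite vertices on it, so they are at distance $q$. In particular they are distinct. Omitting the two wires just turns them into open faces, and the incidence graph in the first state is $I(\alpha,\tau)$.

In the second state, omitting the two wires cuts the cycle of $\beta$ through $x_0$ and $x_1$ into two halves, and these are the through faces. The incidence graph is obtained from $I(\beta,\tau)$ by splitting one vertex in two. A path between the two new vertices gives a cycle in $I(\beta,\tau)$, so it has length at least $2q$.
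\end{proof}

\subsection{The core}

We combine switches using the following classical result.

\begin{thm}[\cite{Ben}]\label{thm_benes}
Let $M\geq 2$ be a power of $2$. There is a network with $M$ inputs and $M$ outputs, consisting of $2\log_2M-1$ consecutive stages of $M/2$ two-by-two switches, such that every bijection from the inputs to the outputs is realized by setting each switch to either `straight' or `crossed'.
\end{thm}

Take a copy of our switch for every switch of this network and a wire for every connection between two stages. We call the resulting ribbon graph the \emph{core}, and write $V_0$ for its vertex set. A \emph{state} of the core is a choice of state for every switch. In every state there are $M$ \emph{through faces}, which run from the inputs of the network to its outputs. The other faces that pass through a centre are closed. By (\ref{eq_short}), the remaining faces are open and have at most three vertices. They do not depend on the state.

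\subsection{The shield}

We now add $k$ layers to the core. For $j=1,\ldots,k$, we put a port on every leg. Then, for every face that was open before this step and is not a through face, we run a wire from the exit at which it now ends to the entrance at which it now begins. This closes the face, and we call it a \emph{ring}. The set of vertices added in step $j$ is denoted by $V_j$. The through faces get longer by one vertex at either end and keep their name.

\begin{dff}
A ribbon graph obtained in this way, with wires of any lengths, is an \emph{absorber} of order $M$.
\end{dff}

By (\ref{eq_short}) and induction, all legs of an absorber are at vertices of $V_k$, and every face is of one of the following four kinds:
\begin{enumerate}[label=(F\arabic*),leftmargin=0.55in]
\item a closed face contained in $V_0$;
\item a ring, which is a cycle in some $V_{j-1}\cup V_j$ that consists of a wire and a path of at most four edges, and whose intersection with $V_0$ is empty or a path;
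\item a through face, which lies in $V_0$ except for its first $k$ and last $k$ vertices;
\item an open face with at most three vertices, all in $V_k$.
\end{enumerate}

\begin{prp}\label{prp_absorber}
Let $A$ be an absorber, in any state. Then $\sys(Y(A))>k$, and distinct through faces are at distance greater than $k$ in $Y(A)$.
\end{prp}

\begin{proof}
Let $X$ consist of the triangles of the centres, where two corners are identified if they belong to the same face. It deformation retracts onto the incidence graph $I$ of the core, and a path of $j$ sides in $X$ becomes a walk of length $2j$ in $I$.

The graph $I$ is obtained from the incidence graphs of the switches by identifying through faces. So a cycle in $I$, or a path between distinct through faces, contains either a cycle of one switch or a path between the two through faces of one switch. By Lemma \ref{lem_switch} its length is at least $q=2k+2$. This proves both statements for $X$.

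The surface $Y(A)$ is obtained from $X$ by gluing on the triangles of the ports and the fans of the wires, layer by layer. The two sides along which a fan is glued already issue from a common vertex, namely the face that runs along the wire. So Lemma \ref{lem_thicken} applies at every step.
\end{proof}

The purpose of the layers is the following lemma.

\begin{lem}\label{lem_shield}
Let $G$ be a ribbon graph without legs that contains an absorber $A$ as a ribbon subgraph. Suppose that a shortest non-contractible loop of sides $Z$ in $Y(G)$ has length at most $k$. Then all sides of $Z$ are dual to edges of $G-V_0$.
\end{lem}

\begin{proof}
Being shortest, $Z$ has no repeated vertices. Suppose that a side of $Z$ is dual to an edge with an end in $V_0\cup\dots\cup V_j$, where $j<k$. This edge belongs to $A$, so the side lifts to $Y(A)$. By (F1)--(F4), each end of the lift is either a through face or a closed face contained in $V_0\cup\dots\cup V_{j+1}$. In the second case the face is also a face of $G$. The lift then continues to the next side of $Z$, which is dual to an edge of this face.

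Now suppose that some side of $Z$ is dual to an edge with an end in $V_0$. Starting from this side, lift $Z$ in both directions, stopping when a through face is reached. As $Z$ has at most $k$ sides, the previous paragraph applies at every step. So either $Z$ lifts to a loop in $Y(A)$, or a non-trivial part of $Z$ lifts to a path whose ends are through faces. By Proposition \ref{prp_absorber} these ends coincide. Since $Z$ has no repeated vertices, the part is then all of $Z$.

In both cases $Z$ is the image of a loop of length at most $k$ in $Y(A)$. By Proposition \ref{prp_absorber} it is contractible, a contradiction.
\end{proof}

\section{Paths in good cubic graphs}\label{sec_paths}

In this section and the next, $G$ is an $(h,c)$-good cubic graph on $n$ vertices. We may assume that $c\leq 1$. We put
$$
\lambda=\log_2 n\qquad\text{and}\qquad \gamma=\lfloor c\lambda/5\rfloor .
$$
We always assume that $n$ is large in terms of $h,c,k$ and the constants $\eta,\delta$ that appear below. The notation $x\lesssim y$ means that $x\leq\lambda^Cy$, where $C$ depends only on these constants.

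\subsection{Non-backtracking walks}

A \emph{dart} is an oriented edge, and $\bar e$ is the reverse of the dart $e$. The \emph{random walk} is the Markov chain on the $3n$ darts that moves to either of the two non-backtracking continuations with probability $1/2$. Its transition matrix $P$ is doubly stochastic. We write $p_t(e,e')$ for the entries of $P^t$ and $p_t^*$ for the largest of them. Note that $p_t(e,e')=p_t(\bar e',\bar e)$ and that $p_t^*$ is non-increasing in $t$.

\begin{lem}\label{lem_mixing}
There is an integer $T$ with $\lambda\leq T=O(\lambda)$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=0.4in]
\item $p_t^*\leq 3\cdot 2^{-t}$ for $t\leq\gamma$;
\item $p_T^*\lesssim 1/n$;
\item for all darts $a,b$ there is an $\ell$ with $3T\leq\ell\leq 4T$ and $p_\ell(a,b)\geq 1/(6n)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a graph with at most one cycle there are at most three non-backtracking walks with given ends and given length. Indeed, such a walk is determined once we know whether it uses no edge of the cycle, goes around it in one direction, or goes around it in the other. Four walks of length $t+1\leq\gamma+1$ with the same ends would span a connected subgraph with at most $c\lambda$ edges. This proves (a).

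For the rest, consider the $4$-regular graph on the darts in which a dart is joined to its continuations and its predecessors. The six darts that start or end at a vertex of $G$ form a cycle in this graph, and these cycles are edge-disjoint. Given a set $D$ of darts, let $U_1$, $U_0$ and $U_*$ be the sets of vertices at which all, none, and some but not all of the six darts belong to $D$. No edge of $G$ joins $U_0$ to $U_1$, so the smaller of these sets has at most $3\abs{U_*}/h$ elements. Hence $D$ or its complement has at most $3(1+3/h)\abs{U_*}$ elements, while at least $\abs{U_*}$ edges leave $D$.

So the graph on the darts has edge expansion bounded below in terms of $h$. By the discrete Cheeger inequality (see \cite{HLW}), the second eigenvalue of $(P+P^{\mathsf T})/2$ is at most $1-\kappa$ for some $\kappa=\kappa(h)>0$. For every real function $\phi$ of mean zero we get
$$
\left\|\tfrac12(1+P)\phi\right\|^2\leq\tfrac12\left(\|\phi\|^2+\langle\phi,P\phi\rangle\right)\leq\left(1-\tfrac{\kappa}{2}\right)\|\phi\|^2 .
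$$
We can thus choose $T$, with $\lambda\leq T=O(\lambda)$, such that all entries of
$$
\left(\tfrac12(1+P)\right)^T=\sum_{j=0}^T2^{-T}\binom{T}{j}P^j
$$
lie between $1/(6n)$ and $1/(2n)$. One of the coefficients on the right is at least $1/(T+1)$, so $p_j^*\leq (T+1)/(2n)$ for some $j\leq T$. This gives (b). After multiplication by $P^{3T}$ the entries are still at least $1/(6n)$, which gives (c).
\end{proof}

For every pair $a,b$ we fix an $\ell$ as in (c). The \emph{bridge} from $a$ to $b$ is the random walk $e_0=a,e_1,\ldots,e_\ell$ conditioned on $e_\ell=b$. We write $v_0,\ldots,v_{\ell+1}$ for its vertices, so that $e_s$ runs from $v_s$ to $v_{s+1}$. By (b) and (c),
\begin{equation}\label{eq_ratio}
p_t^*/p_\ell(a,b)\lesssim 1\qquad\text{for all }t\geq T.
\end{equation}
In particular, the law of the first half $(v_s)_{s\leq(\ell+1)/2}$ of the bridge has density $\lesssim 1$ with respect to the random walk from $a$. The same holds for the reversed second half and the random walk from $\bar b$. We will refer to this as \emph{comparison by halves}.

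\begin{lem}\label{lem_pairs}
Let $\sim$ be a symmetric relation on the vertices of $G$ in which every vertex is related to at most $D$ vertices, and let $1\leq u\leq\gamma$ be an integer. The probability that a bridge has indices $s<t$ with
$$
v_s\sim v_t,\qquad t-s\geq u\qquad\text{and}\qquad\max\{s,\ell+1-t\}\geq u
$$
is $\lesssim D2^{-u}$.
\end{lem}

\begin{proof}
There are $O(\lambda^2)$ pairs $s<t$, so we may fix one. The probability that $v_s\sim v_t$ is
$$
\frac{1}{p_\ell(a,b)}\sum_{e,e'}p_s(a,e)\,p_{t-1-s}(e,e')\,p_{\ell+1-t}(e',b),
$$
where the sum is over the pairs for which the tail of $e$ is related to the head of $e'$. Given one of $e,e'$, there are at most $3D$ choices for the other. The three indices add up to $\ell\geq 3T$. So one of them is at least $T$, and by (\ref{eq_ratio}) we can cancel that factor against the denominator.

If this is the first or the last factor, we bound the middle one by $p^*_{u-1}$. If it is the middle factor, then one of the other two is at most $p^*_u$. In both cases the factor that remains is $p_s(a,\cdot)$ or $p_{\ell+1-t}(\cdot,b)$, which sums to $1$. Lemma \ref{lem_mixing}(a) finishes the proof.
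\end{proof}

\subsection{Isolated subgraphs}

\begin{dff}
Let $r\geq 1$ be an integer. A subgraph $A$ of $G$ is \emph{$r$-isolated} if there is no non-backtracking walk of length between $1$ and $2r$ that has both ends in $A$ and no edge in $A$.
\end{dff}

Such a subgraph is induced. A vertex at distance $j$ from $A$, with $1\leq j\leq r$, has exactly one neighbour at distance $j-1$. If $j<r$, its other two neighbours are at distance $j+1$. So up to distance $r$ we see a binary tree attached to every leg of $A$, and these trees are disjoint. A non-backtracking walk that takes a step away from $A$ has to keep moving away until it is at distance at least $r$. Furthermore, if $r\geq 2$ and we extend some legs of $A$ to edges, then the new vertices are distinct and the new subgraph is $(r-1)$-isolated.

\begin{lem}\label{lem_descent}
Let $A$ be $r$-isolated and $0\leq i<j\leq r$. From any initial dart, the probability that within $4T$ steps the random walk visits a vertex at distance at least $j$ from $A$ and later a vertex at distance at most $i$ is $\lesssim 2^{i-j}$.
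\end{lem}

\begin{proof}
By the remarks above, such a walk contains $j-i$ consecutive darts that lead from distance $j$ to distance $i$. There are $O(\lambda)$ choices for the time of the first of them. Each of the others is the unique dart towards $A$ at its tail, so it has conditional probability at most $1/2$.
\end{proof}

We call a cycle of $G$ \emph{short} if its length is at most $\gamma$, and we write $S$ for the union of the short cycles.

\begin{lem}\label{lem_S}
The short cycles are disjoint, $S$ is $\gamma$-isolated, and $S$ has at most $2^{1-\gamma}n$ vertices.
\end{lem}

\begin{proof}
If either of the first two statements failed, there would be a connected subgraph with at most $4\gamma\leq c\lambda$ edges that contains two cycles. Every vertex of $S$ has one leg, and the tree attached to it contains $2^{\gamma-1}$ vertices at distance $\gamma$ from $S$. This gives the last statement.
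\end{proof}

\subsection{Adding wires}

The next proposition adds a whole layer of wires to an isolated subgraph. It also lets every wire avoid coincidences that are specified in terms of the earlier ones.

\begin{prp}\label{prp_link}
Fix $\eta>0$, and let $\rho$ be an integer with $\eta\lambda\leq\rho\leq\gamma/20$. Let $A\supset S$ be $20\rho$-isolated. Let $a_1,\ldots,a_N$ be darts that leave $A$ and $b_1,\ldots,b_N$ darts that enter $A$, on $2N$ distinct edges. Then there are walks $W_1,\ldots,W_N$, where $W_i$ is a possible outcome of the bridge from $a_i$ to $b_i$, such that:
\begin{enumerate}[label=(\alph*),leftmargin=0.4in]
\item their interior vertices are all distinct and lie outside $A$;
\item $A\cup W_1\cup\dots\cup W_N$ is $\rho$-isolated.
\end{enumerate}
Suppose moreover that for every $i$ and every integer $u\in[\rho,\gamma/2]$ we are given a symmetric relation $\sim_{i,u}$ on the vertices of $G$, which may depend on $W_1,\ldots,W_{i-1}$, and in which every vertex is related to $\lesssim 2^u$ vertices. Then we can also arrange that:
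\begin{enumerate}[label=(\alph*),leftmargin=0.4in,start=3]
\item if $W_i=(v_0,\ldots,v_{\ell+1})$ and $v_s\sim_{i,u}v_t$, then $\abs{t-s}\leq 4u$ or $\abs{t-s}\geq\ell+1-4u$.
\end{enumerate}
\end{prp}

\begin{proof}
The first $20\rho$ edges of each bridge lead straight away from $A$, and the last $20\rho$ lead straight towards it. We call the vertices $v_s$ with $10\rho\leq s\leq\ell+1-10\rho$ its \emph{middle}. We will choose the $W_i$ one by one, so that they satisfy (c) and:
\begin{enumerate}[label=(\roman*),leftmargin=0.45in]
\item $v_s$ is at distance greater than $15\rho$ from $A$ for $20\rho\leq s\leq\ell+1-20\rho$;
\item middle vertices $v_s,v_t$ with $t-s\geq 10\rho$ are at distance greater than $2\rho$;
\item the middle of $W_i$ is at distance greater than $2\rho$ from the middle of $W_j$ for all $j<i$.
\end{enumerate}

We first check that these conditions imply (a) and (b). The same check applies to every initial part of the sequence. By (i), the vertices of the walks at distance at most $15\rho$ from $A$ lie on geodesic rays in the trees attached to distinct legs. So two interior vertices can only coincide if both are middle vertices. By (ii) and (iii) they then lie on the same walk, fewer than $10\rho$ steps apart. This gives a short cycle outside $A$, which is impossible. So (a) holds.

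Let $A'$ be the union in (b), and let $W$ be a non-backtracking walk of length between $1$ and $2\rho$ with both ends in $A'$ and no edge in $A'$. Suppose that $W$ starts at distance less than $10\rho$ from $A$. The edge from this vertex towards $A$, if there is one, belongs to $A'$. So $W$ moves straight away from $A$ and ends at distance less than $12\rho$. Its end lies on one of the rays, and that ray contains the last edge of $W$, a contradiction. Hence both ends of $W$ are middle vertices. By (ii) and (iii) they lie on the same $W_i$, fewer than $10\rho$ steps apart. So $W\cup W_i$ contains a cycle of length at most $12\rho$ with no edge in $A$. This is again impossible, and (b) follows.

It remains to choose the walks. The bridge from $a_i$ to $b_i$ violates (i) with probability $\lesssim 2^{-5\rho}$, by Lemma \ref{lem_descent} and comparison by halves. It violates (ii) with probability $\lesssim 2^{2\rho-10\rho}$, by Lemma \ref{lem_pairs}. A pair $s<t$ that violates (c) has $t-s>4u$ and $\max\{s,\ell+1-t\}>2u$. By Lemma \ref{lem_pairs}, applied with $2u$ in place of $u$, the probability that (c) fails is therefore $\lesssim\sum_{u\geq\rho}2^{u}2^{-2u}$. Since $\rho\geq\eta\lambda$, these three probabilities add up to less than $1/4$.

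For (iii), let $X_{ij}$ be the probability, given $W_j$, that the middle of an independent bridge from $a_i$ to $b_i$ comes within distance $2\rho$ of the middle of $W_j$. We run the following process. At step $i$, we stop if $\sum_{j<i}X_{ij}>1/4$. Otherwise the bridge satisfies (c) and (i)--(iii) with probability at least $1/2$, and we sample $W_i$ from the bridge conditioned on this event. We put $X_{ij}=0$ if $W_j$ is never chosen. We have to show that with positive probability the process does not stop.

Let $\mu_i(x)$ be the probability that $x$ is a middle vertex of the bridge from $a_i$ to $b_i$. Comparison by halves and Lemma \ref{lem_mixing}(a) give $\mu_i(x)\lesssim 2^{-10\rho}$. There are $\lesssim 2^{2\rho}$ vertices within distance $2\rho$ of $W_j$, so
\begin{equation}\label{eq_X}
X_{ij}\lesssim 2^{-8\rho}.
\end{equation}
Next, let $x$ be at distance at least $10\rho$ from $A$, and let $e$ be a dart with head $x$. For $s\leq 4T$, the sum $\sum_jp_s(a_j,e)=\sum_jp_s(\bar e,\bar a_j)$ is at most the probability that the random walk from $\bar e$ enters $A$ at step $s$. By Lemma \ref{lem_descent} this is $\lesssim 2^{-10\rho}$. The same holds with $\bar b_j$ in place of $a_j$. So comparison by halves gives
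\begin{equation}\label{eq_load}
\sum_j\mu_j(x)\lesssim 2^{-10\rho}.
\end{equation}
By (i), all middle vertices of $W_j$ are at distance at least $10\rho$ from $A$. Hence, whatever happened before step $j$, the conditional expectation of $X_{ij}$ is at most
$$
m_{ij}=2\sum_{x,y}\mu_j(x)\mu_i(y),
$$
where $x$ is at distance at least $10\rho$ from $A$ and $y$ is within distance $2\rho$ of $x$. By (\ref{eq_load}) and because $\sum_y\mu_i(y)=O(\lambda)$, we have $\sum_jm_{ij}\lesssim 2^{-8\rho}$.

Put $\varepsilon=2^{-7\rho}\leq n^{-7\eta}$. Then $\sum_jm_{ij}\leq\varepsilon$, and $X_{ij}\leq\varepsilon$ by (\ref{eq_X}). Using $e^z\leq 1+2z$ for $0\leq z\leq 1$ and conditioning step by step, we obtain
$$
\mathbb{E}\left[\exp\Big(\frac1\varepsilon\sum_{j<i}X_{ij}\Big)\right]\leq\prod_{j<i}\Big(1+\frac{2m_{ij}}{\varepsilon}\Big)\leq e^2 .
$$
So the process stops at step $i$ with probability at most $e^{2-1/(4\varepsilon)}$. There are at most $n$ steps, so the probability that it stops at all tends to $0$.
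\end{proof}

\subsection{Finding an absorber}

We now fix the remaining parameters. Put
$$
B=(6k+10)\,21^{k+2},\qquad m=B+2k,\qquad\delta_0=\frac{c}{10\cdot 6^m(B+2)(6k+10)},
$$
and fix $\delta\in(0,\delta_0)$. Let $M$ be the power of $2$ in $[n^{1-\delta},2n^{1-\delta})$, and put
$$
r=\lceil 21^{-k-2}\delta\lambda\rceil,\qquad\sigma=Br,\qquad f=(B+2)\sigma .
$$
For large $n$ these choices give
\begin{equation}\label{eq_param}
\sigma\geq(6k+10)\delta\lambda\qquad\text{and}\qquad 6^mf\leq\gamma/2 .
\end{equation}
We direct every short cycle and give its vertices the rotations that make it turn left. The short cycles are then closed faces, and from now on we count them among the \emph{rings}. The other faces of $S$ are open and have two vertices, and $Y(S)$ is a union of disks.

\begin{prp}\label{prp_find}
The graph $G$ has a subgraph $A$ that is the disjoint union of $S$ and an absorber of order $M$, such that:
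\begin{enumerate}[label=(\alph*),leftmargin=0.4in]
\item $A$ is $r$-isolated and has $\lesssim n^{1-\delta}$ vertices, and all rings have length $O(\lambda)$;
\item every cycle of $G$ that lies in the union of at most $m$ rings and at most $f$ further edges is contained in $A$.
\end{enumerate}
\end{prp}

\begin{proof}
Put $\rho_j=21^{k-j}r$ for $-1\leq j\leq k$. Then $\rho_{-1}=\delta\lambda/21+O(1)$ and $\rho_{-1}\leq f$. The core needs $O(M\lambda)$ centres. We choose them one by one, at distance greater than $2\rho_{-1}$ from $S$ and from each other. This is possible because, by Lemma \ref{lem_S} and (\ref{eq_param}), the number of excluded vertices is $\lesssim(2^{-\gamma}n+M)2^{2\rho_{-1}}$, which is smaller than $n$ by a power of $n$. A closed non-backtracking walk of length at most $2\rho_{-1}$ at a centre would contain a short cycle. So the union of $S$ and the centres is $\rho_{-1}$-isolated.

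We now build $V_0,\ldots,V_k$ in turn. Before step $j$ our subgraph is $21\rho_j$-isolated. We put a port on every leg, except on those of $S$, by extending it to an edge of $G$. The subgraph is then still $20\rho_j$-isolated. Next we use Proposition \ref{prp_link} with $\rho=\rho_j$ to add the wires prescribed in Section \ref{sec_absorber}. The result is $\rho_j$-isolated. Every step multiplies the number of vertices outside $S$ by $O(\lambda)$, and $S$ has at most $n^{1-\delta}$ vertices by Lemma \ref{lem_S}. So (a) holds at the end.

We still have to specify the relations. In step $0$ we take them to be empty. For the later steps, we order the rings by the time at which they are completed, starting with the short cycles. We let $x\sim_{i,u}y$ if $x$ and $y$ are connected in the union of at most $m$ rings completed before the wire $W_i$ and at most $u$ further edges. In that case we can get from $x$ to $y$ by at most $m$ moves within a ring and at most $m+1$ paths of total length at most $u$. A vertex lies on at most three rings, each of length $O(\lambda)$. So every $x$ is related to $\lesssim 2^u$ vertices, as required.

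To prove (b), we show by induction on $i\leq m$ that every cycle $C$ in the union of $i$ rings and at most $u=6^{m-i}f$ further edges is contained in $A$. Suppose that $C$ has an edge $e$ outside $A$.

First suppose that all $i$ rings are short cycles, which includes the case $i=0$. Then $C$ has at most $\gamma$ edges outside $S$. If $C$ is disjoint from $S$, it is a short cycle, which is absurd. Otherwise, the part of $C$ through $e$ between two consecutive visits to $S$ contradicts Lemma \ref{lem_S}.

So we may assume that the last ring $R$ among the $i$ rings belongs to the absorber. If $C$ has at most one vertex on $R$, we can discard $R$ and use the induction hypothesis. Otherwise $C$ contains a path $C'$ through $e$ that meets $R$ exactly in its two ends $x$ and $y$. This path has no edge in $R$, so it lies in the union of the other $i-1$ rings and the further edges. By (F2), we can move each of $x$ and $y$ at most two steps along $R$ to reach the wire of $R$. The resulting vertices are related with parameter $u+4$. Proposition \ref{prp_link}(c) shows that their distance along $R$ is at most $4(u+4)+4$. So $x$ and $y$ are joined by an arc of $R$ with at most $4u+24\leq 5u$ edges. Together with $C'$, this arc forms a cycle through $e$ in the union of $i-1$ rings and at most $6u$ further edges. This contradicts the induction hypothesis.
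\end{proof}

\section{The free vertices}\label{sec_free}

Fix $A$ as in Proposition \ref{prp_find}. The vertices outside $A$ will be called \emph{free}. We give them independent uniformly random rotations. All walks that matter in this section avoid $V_0$, so the state of the core plays no role, and we fix it arbitrarily.

Put $\Lambda=\lceil n^\delta\rceil$. We want to avoid two types of \emph{bad events}:
\begin{enumerate}[label=(\Roman*),leftmargin=0.45in]
\item for a cycle $C$ in $G-V_0$ of length at most $\Lambda^3$ that is not contained in $A$, and an assignment of letters $L$ and $R$ to its vertices with at most $2k$ changes, the event that $C$ turns as prescribed;
\item for a directed path in $G-V_0$ with $2\Lambda^2$ edges, the event that it turns left at all its interior vertices.
\end{enumerate}
We discard the events that are incompatible with the rotations on $A$. Each of the others prescribes the rotations at a set of at most $\Lambda^3$ free vertices, and we say that it \emph{involves} these vertices. This set is not empty. For type (I) this is because $A$ is induced. For type (II) it is because, by (F1)--(F4),
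\begin{equation}\label{eq_runsinA}
\text{every run in }A-V_0\text{ lies on a ring or has at most }k\text{ vertices.}
\end{equation}

To estimate probabilities we use the following Markov chain on darts. Given a word $w=w_1w_2\cdots$, the \emph{$w$-chain} takes its $i$-th step as follows. If the head of the current dart is free, it moves like the random walk. If the head lies in $A$, it turns as $w_i$ prescribes. Every step is given by a doubly stochastic matrix, because a prescribed turn at a vertex is a bijection from the incoming to the outgoing darts. If a path or cycle is compatible with $w$ on $A$, then the probability that it carries the word $w$ is equal to the probability that the $w$-chain follows it. Indeed, both probabilities have a factor $1/2$ for every turn at a free vertex.

\subsection{Cycles with few changes of direction}

\begin{lem}\label{lem_typeI}
For every free vertex $v$, the sum of the probabilities of the events of type (I) that involve $v$ is $\lesssim\Lambda^{-4}$.
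\end{lem}

\begin{proof}
Fix a dart $e_0$ with tail $v$ and a word $w$ of length $j\leq\Lambda^3$ with at most $2k$ changes. There are $O(\Lambda^{6k+3})$ such choices. Distinct cycles that start with $e_0$ are distinct trajectories of the $w$-chain. So it suffices to bound the probability that the $w$-chain from $e_0$ follows a cycle $C$ as in (I) and is back at $e_0$ after $j$ steps. We distinguish three cases.

First suppose that $\sigma$ consecutive steps are taken at free vertices. Fix the time at which they start. The probability that this happens and that the chain is at a given dart after these steps is at most $p^*_\sigma$. The later steps are doubly stochastic, so they preserve this bound. Hence this case has probability at most $\Lambda^3p^*_\sigma\leq 3\Lambda^32^{-\sigma}$.

Next suppose that there are no such steps, and that the chain leaves $A$ and re-enters it at least $B$ times. Each time it leaves, it moves out to distance $r$, and it behaves like the random walk until it returns. By Lemma \ref{lem_descent}, the conditional probability of returning within $\sigma$ steps is $\lesssim 2^{-r}$. Applying this to the first $B$ departures, we see that this case has probability $\lesssim 2^{-Br}=2^{-\sigma}$.

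In the remaining case, $C$ has at most $(B+1)\sigma$ edges outside $A$, and it meets $A$ in at most $B$ paths. Cutting these paths at the changes of letter gives at most $B+2k=m$ runs in $A-V_0$. By (\ref{eq_runsinA}), $C$ lies in the union of at most $m$ rings and at most $(B+1)\sigma+mk\leq f$ further edges. By Proposition \ref{prp_find}(b), this case does not occur.

The sum is therefore $\lesssim\Lambda^{6k+6}2^{-\sigma}$, and the lemma follows from (\ref{eq_param}).
\end{proof}

\subsection{Long left-turning paths}

\begin{lem}\label{lem_hit}
Let $w$ be an infinite constant word, and start the $w$-chain at a dart with a free tail. The probability that it avoids $V_0$ for $\Lambda^2-1$ steps is at most $\exp(-\Lambda/\lambda^2)$.
\end{lem}

\begin{proof}
Whenever the chain enters $A$, it follows an open face, forwards if $w=LL\cdots$ and backwards if $w=RR\cdots$. So within $k$ steps it reaches $V_0$ or leaves $A$ again. There are $M$ darts $b$ entering $A$ after which it follows a through face and does reach $V_0$.

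Call a dart \emph{outgoing} if its head is at distance at least $r$ from $A$, or farther from $A$ than its tail. If a dart has a free head and is not outgoing, then the next dart is outgoing with probability at least $1/2$.

Let $a$ be outgoing and let $b$ enter $A$. A non-backtracking walk that starts with $a$ or $\bar b$ is at distance at least $r$ from $A$ before it can enter $A$. By Lemma \ref{lem_descent} and comparison by halves, all interior vertices of the bridge from $a$ to $b$ are free with probability at least $1/2$. By Lemma \ref{lem_mixing}(c), the chain started at $a$ therefore has probability at least $1/(12n)$ of first entering $A$ through $b$, within $4T$ steps. For distinct $b$ these events are disjoint.

So from any position that the chain can occupy before it reaches $V_0$, it reaches $V_0$ within the next $O(\lambda)$ steps with probability at least $M/(24n)\geq 1/(24\Lambda)$. Cutting $\Lambda^2-1$ steps into blocks of length $O(\lambda)$ gives the result.
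\end{proof}

\begin{lem}\label{lem_typeII}
For every free vertex $v$, the sum of the probabilities of the events of type (II) that involve $v$ is at most $\Lambda^{-4}$.
\end{lem}

\begin{proof}
Fix the position of $v$ on the path and the two edges of the path at $v$. There are $O(\Lambda^2)$ such choices. The probability of an event is at most the probability that the $LL\cdots$-chain follows the part of the path after $v$, times the probability that the $RR\cdots$-chain follows the part before $v$ backwards. Both parts avoid $V_0$, and one of them has at least $\Lambda^2$ edges. When we sum over the two parts separately, that part contributes at most $\exp(-\Lambda/\lambda^2)$ by Lemma \ref{lem_hit}, and the other at most $1$.
\end{proof}

\subsection{Avoiding the bad events}

We use the local lemma of Erd\H{o}s and Lov\'asz in the following form.

\begin{thm}[{\cite[Lemma 5.1.1]{AS}}]\label{thm_LLL}
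Let $E_1,\ldots,E_N$ be events, each determined by a subset of a family of independent random variables. Write $i\sim j$ if $i\neq j$ and the two subsets meet. If there are $x_i\in[0,1)$ such that $\mathbb{P}[E_i]\leq x_i\prod_{j\sim i}(1-x_j)$ for all $i$, then the probability that no $E_i$ occurs is at least $\prod_i(1-x_i)$.
\end{thm}

\begin{prp}\label{prp_LLL}
With probability at least $\exp(-n/\Lambda^3)$, no bad event occurs.
\end{prp}

\begin{proof}
By Lemmas \ref{lem_typeI} and \ref{lem_typeII}, the probabilities of the bad events that involve a given free vertex add up to at most $1/(4\Lambda^3)$. Take $x_i=2\,\mathbb{P}[E_i]\leq 1/2$. An event involves at most $\Lambda^3$ vertices, so $\prod_{j\sim i}(1-x_j)\geq 1-\sum_{j\sim i}x_j\geq 1/2$. Hence Theorem \ref{thm_LLL} applies, and
$$
\prod_i(1-x_i)\geq\exp\Big(-2\sum_ix_i\Big)\geq\exp(-n/\Lambda^3).
$$
\end{proof}

\section{The face-width}\label{sec_width}

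\subsection{Closing the faces}

We keep the notation of Sections \ref{sec_paths} and \ref{sec_free}, and fix rotations at the free vertices for which no bad event occurs. Only the state of the core remains to be chosen. The first two lemmas hold in every state.

\begin{lem}\label{lem_contractible}
A cycle in $G-V_0$ of length at most $\Lambda^3$ that is a concatenation of at most $k$ runs is contained in $A$ and is contractible in $Y(G)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_runs} its word has at most $2k$ changes. Since no event of type (I) occurs, the cycle lies in $A$. If it lies in $S$, it bounds a face. If it lies in the absorber, it is contractible by Lemma \ref{lem_runs} and Proposition \ref{prp_absorber}.
\end{proof}

\begin{lem}\label{lem_strands}
A left-turning walk in $G-V_0$ either runs along a ring or is a path with fewer than $2\Lambda^2$ edges.
\end{lem}

\begin{proof}
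No event of type (II) occurs, so a left-turning path in $G-V_0$ has fewer than $2\Lambda^2$ edges. If the walk is not a path, then its first repeated vertex closes a cycle $C$ of length at most $2\Lambda^2$. This cycle turns left at all its vertices except possibly one. By Lemma \ref{lem_contractible}, it lies in $A$ and is contractible, so it separates $Y(G)$.

If $C$ had exactly one right turn, a parallel copy of $C$ on its left would cross $G$ exactly once. Then $G$ would have a cut edge, contrary to Lemma \ref{lem_connected}. So $C$ is a closed face of $A$ that avoids $V_0$. It is therefore a ring, and the whole walk runs along it.
\end{proof}

Now start at an output of the core and keep turning left. This walk continues a through face, so it is not on a ring. By Lemma \ref{lem_strands} it comes back to $V_0$. It does so at an input, because all other open faces of the core belong to rings. We call the walk from the output to this input a \emph{strand}. Since a left-turning walk can be traced backwards in only one way, the strands define a bijection from the outputs to the inputs. This bijection does not depend on the state.

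By Theorem \ref{thm_benes} and Lemma \ref{lem_switch}, we can choose the state in such a way that the core realizes the inverse bijection. Every strand then forms a closed face together with a single passage through the core. By Lemma \ref{lem_strands}, these $M$ faces and the closed faces of $A$ are all the faces of $G$. Using (F1), (F2) and Lemma \ref{lem_strands}, we conclude that:
\begin{equation}\label{eq_faces}
\text{the part of any face of }G\text{ in }G-V_0\text{ is empty, a path, or an entire ring.}
\end{equation}

\begin{prp}\label{prp_systole}
In this state, $\sys(Y(G))>k$.
\end{prp}

\begin{proof}
Suppose that a shortest non-contractible loop of sides $Z$ has length at most $k$. By Lemma \ref{lem_shield}, it crosses $G$ only in edges of $G-V_0$. Slide every crossing point to an end of its edge. Between two consecutive points the curve runs through a face, which is a disk. By (\ref{eq_faces}), we can push this piece onto a path along that face which avoids $V_0$. So there is a non-contractible closed walk in $G-V_0$ that is a concatenation of at most $k$ runs, each of which is a path.

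Take a shortest closed walk with these properties. Suppose that it visits a vertex twice. The two visits do not lie on a common run, because the runs are paths. Splitting the walk at this vertex therefore gives two shorter closed walks, each a concatenation of at most $k$ runs that are paths. At least one of them is non-contractible, contrary to minimality.

So the walk is a cycle. Since no event of type (II) occurs, its length is less than $2k\Lambda^2\leq\Lambda^3$. This contradicts Lemma \ref{lem_contractible}.
\end{proof}

We summarize what we have proved for cubic graphs.

\begin{prp}\label{prp_main}
For all $k\geq 3$ and $h,c>0$ there is a $\delta_0>0$ such that for every $\delta\in(0,\delta_0)$ there is a $C>0$ with the following property. If $n$ is large, every $(h,c)$-good cubic graph on $n$ vertices has at least $2^{n-n^{1-\delta}(\log n)^C}$ rotation systems whose embedding has face-width greater than $k$ and between $n^{1-\delta}$ and $n^{1-\delta}(\log n)^C$ faces.
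\end{prp}

\begin{proof}
Let $n_A\lesssim n^{1-\delta}$ be the number of vertices of $A$. By Proposition \ref{prp_LLL}, there are at least $2^{n-n_A}\exp(-n/\Lambda^3)$ choices of rotations at the free vertices for which no bad event occurs. By Proposition \ref{prp_systole}, each of them extends to a rotation system with face-width greater than $k$. The number of its faces is $M$ plus the number of closed faces of $A$, so it lies between $M$ and $M+3n_A$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem B]
Let $G$ be a large $(h,c)$-good graph with degrees between $3$ and $\Delta$, and let $G'$ be the cubic graph of Lemma \ref{lem_cubic}. Proposition \ref{prp_main}, with $\Delta k$ in place of $k$, gives an embedding of $G'$ in a closed orientable surface with face-width greater than $\Delta k$. By Lemma \ref{lem_cubic}, $G$ embeds in the same surface with face-width at least $k\geq 3$. By Lemma \ref{lem_connected}, $G$ is $3$-connected, so this embedding is polyhedral.
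\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm_random}, a random $d$-regular graph a.a.s.\ satisfies the hypotheses of Theorem B.
\end{proof}

\begin{proof}[Proof of Theorem C]
The count follows from Theorem \ref{thm_random}, Proposition \ref{prp_main} and Lemma \ref{lem_connected}. For the last statement, take any finite number of distinct values of $\delta$ in $(0,\delta_0)$. For large $n$ the corresponding ranges for the number of faces are disjoint. By Euler's formula, the embeddings we obtain for these values have distinct genera.
\end{proof}

\end{document}
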